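\documentclass[reqno,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\U}{\boldsymbol{u}}
\newcommand{\V}{\boldsymbol{v}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The sharp threshold for Gaussian free energy fluctuations\\
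in generalized Hopfield models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the temperature at which the log partition function of a generalized Hopfield model stops having Gaussian fluctuations of order one around its annealed value. It is given by a variational formula in two real variables. For strictly sub-Gaussian patterns, the hidden spin may be any symmetric sub-Gaussian variable and the visible spin any centered variable with four moments. For a large class of spins, including Ising visible spins with any such hidden spin, four moments of the patterns suffice. We show by an example that this last statement cannot hold for all spins. The same argument proves that the log likelihood ratio of the spiked rectangular model is asymptotically normal in the whole paramagnetic phase, as conjectured by El Alaoui and Jordan.
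\end{abstract}

\section{Introduction}

At high temperature, the log partition function of the Sherrington--Kirkpatrick (SK) model differs from its annealed value by an asymptotically Gaussian term of order one \cite{ALR}. We study this phenomenon for the Hopfield model \cite{Hop}, in the general form obtained by summing out the hidden layer of a restricted Boltzmann machine \cite{BGST}:
\begin{equation}\label{eq:Z}
\hat Z_{M,N}(\beta)=\E_{\bt}\exp\Big(\sum_{a=1}^M\psi\Big(\beta\sum_{\alpha=1}^N J_{a\alpha}\frac{\tau_\alpha}{\|\bt\|}\Big)\Big),
\qquad \psi(z)=\log\E e^{z\sigma}.
\end{equation}
The pattern entries $J_{a\alpha}$ are i.i.d., the visible spins $\tau_\alpha$ are independent copies of a variable $\tau$, and $\sigma$ is the hidden spin. Throughout, $M/N\to d_0\in(0,\infty)$, and the zero vector is normalized to zero. We put
\[
\Lambda(y)=\log\E e^{y\sigma^2},\qquad \lambda(\beta)=\beta^2\Lambda'(\beta^2/2).
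\]

Choo and Lee \cite[Theorem 1.3]{CL} proved a central limit theorem for $\log\hat Z_{M,N}-M\Lambda(\beta^2/2)$ when $d_0\lambda(\beta)^2<1$. They assume that $\sigma$ is of Lee--Yang type and that $\tau$ and $J_{11}$ are symmetric and strictly sub-Gaussian. For other spins they need a second moment condition \cite[Theorem 2.9]{CL}. So does the recent work of Du, Gong, Huang and Li \cite{DGHL} on Gaussian patterns. These conditions are sufficient, but they do not locate the transition in general.

\subsection{Main contributions}

Our first result (Theorem \ref{thm:hop}) gives an explicit $\beta_c$ such that the central limit theorem holds for $\beta<\beta_c$ and fails for $\beta>\beta_c$. It requires neither the Lee--Yang property, nor strict sub-Gaussianity of the spins, nor a second moment condition. For a wide class of spins it also reduces the assumption on the patterns to a finite fourth moment, which the limiting variance requires anyway. Theorem \ref{thm:bsk} is the analogue for the bipartite SK model with two normalized layers.

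Our last result (Theorem \ref{thm:lr}) concerns the spiked rectangular model. El Alaoui and Jordan \cite{EJ} conjectured, for Gaussian noise and bounded priors, that its log likelihood ratio is asymptotically normal throughout the paramagnetic phase of the replica-symmetric formula. We prove this for all centered priors with four moments and all positive $C^2$ noise densities with finite second-order Fisher information.

The second moment of the partition function blows up because of pairs of configurations with a macroscopic overlap. Our main step shows that, in the planted model, configurations overlapping the planted one typically carry exponentially small weight. To see this, we reward the overlap by a small exponential factor. In the Gaussian model, the rewarded partition function is the original likelihood ratio evaluated on data with a slightly stronger signal. By Gibbs' inequality, its expected logarithm is at most the relative entropy at the stronger signal, which is $o(N)$ below the threshold. The limit of the relative entropy, known from \cite{Mio}, therefore controls the fluctuations of order one.

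\subsection{Main results}

\begin{defn}
A real random variable $T$ is \emph{sub-Gaussian} if $\E e^{yT^2}<\infty$ for some $y>0$, and \emph{light-tailed} if this holds for all $y$. It is \emph{strictly sub-Gaussian} if $\E e^{hT}\le e^{h^2\E[T^2]/2}$ for all real $h$. When $\E e^{yT^2}<\infty$, we write $T^{[y]}$ for a variable whose law is that of $T$ reweighted by $e^{yT^2}/\E e^{yT^2}$.
\end{defn}

\begin{defn}[Threshold]
Let $D_T(r)$ be the relative entropy of the law of $\sqrt r\,T+Z$ with respect to that of $Z$, where $Z$ is an independent standard Gaussian. For centered variables $u,v$ of finite variance, set
\begin{equation}\label{eq:F}
\cF(u,v)=\sup_{q\ge0}\,\inf_{r\ge0}\Big\{D_v(d_0q)+d_0D_u(r)-\frac{d_0qr}{2}\Big\}\ \ge 0 .
\end{equation}
If $u,v$ have variance $1$, let $\lambda_c(u,v)=\sup\{\lambda\ge0:\cF(\sqrt\lambda\,u,v)=0\}$. For the model \eqref{eq:Z}, let
\[
\beta_*=\sup\{\beta:\Lambda(\beta^2/2)<\infty\},\qquad
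\beta_c=\sup\big\{\beta<\beta_*:\ \cF\big(\beta\sigma^{[\beta^2/2]},\tau\big)=0\big\}.
\]
\end{defn}

\begin{assum}\label{as:main}
The variables $\sigma,\tau,J_{11}$ are centered with variance $1$, the hidden spin $\sigma$ is symmetric and sub-Gaussian, and $n_4=\E\tau^4$ and $x_4=\E J_{11}^4$ are finite. In addition, one of the following holds.
\begin{itemize}
\item[(A)] $J_{11}$ is strictly sub-Gaussian.
\item[(B)] $\tau$ is symmetric and sub-Gaussian, $\Pb(\tau=0)=0$, and both of these hold:
\begin{itemize}
\item[(B1)] $\sigma$ is light-tailed, or $\tau^{[y]}$ is strictly sub-Gaussian for all $y\le0$;
\item[(B2)] $\tau$ is light-tailed, or $\sigma^{[y]}$ is strictly sub-Gaussian for all $0\le y<\beta_*^2/2$.
\end{itemize}
\end{itemize}
\end{assum}

Thus (A) adds no condition on the spins, and (B) adds none on the patterns. Define
\begin{equation}\label{eq:mV}
\begin{split}
m_F&=\frac14\log(1-d_0\lambda^2)+\frac{d_0\lambda^2}{24}(x_4-3)(m_4n_4-3),\\
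V_F&=-\frac12\log(1-d_0\lambda^2)+\frac{d_0\lambda^2}{4}(x_4-3).
\end{split}
\end{equation}

\begin{thm}\label{thm:hop}
Under Assumption \ref{as:main}, $\beta_c>0$ and the following hold.
\begin{enumerate}
\item[(i)] If $0<\beta<\beta_c$, then $d_0\lambda(\beta)^2<1$ and
\[
\log\hat Z_{M,N}(\beta)-M\Lambda(\beta^2/2)\implies\mathcal N(m_F,V_F),
\]
where \eqref{eq:mV} is evaluated at $\lambda=\lambda(\beta)$ and $m_4=1+\Lambda''(\beta^2/2)/\Lambda'(\beta^2/2)^2$.
\item[(ii)] If $\beta_c<\beta<\beta_*$, then $\log\hat Z_{M,N}(\beta)-M\Lambda(\beta^2/2)\to-\infty$ in probability. If moreover $\tau$ is sub-Gaussian, then for some $c>0$ this difference is at most $-cN$ with probability tending to one.
\end{enumerate}
\end{thm}

For $\beta>\beta_*$ the centering is infinite.

\begin{rmk}
A Lee--Yang variable is strictly sub-Gaussian \cite{New}, and its tilts with $y\ge0$ are again of Lee--Yang type \cite{NW}. By Proposition \ref{prop:thr}(b),(d) below, Theorem \ref{thm:hop} therefore contains \cite[Theorem 1.3]{CL}. Condition (B) holds in each of these cases:
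\begin{itemize}
\item $\tau$ is Rademacher and $\sigma$ is any symmetric sub-Gaussian variable;
\item both spins are symmetric and bounded, and $\Pb(\tau=0)=0$;
\item $\sigma$ is of Lee--Yang type, and $\tau$ is Gaussian (the spherical model), a sum of a Gaussian and a scaled Rademacher variable, or a $\phi^4$ spin \cite{SG}. These families of visible spins are preserved by tilting.
\end{itemize}
\end{rmk}

In the next two theorems, $u$ and $v$ are centered with variance $1$ and finite fourth moments $m_4$ and $n_4$. The vectors $\U\in\mathbb R^M$ and $\V\in\mathbb R^N$ consist of independent copies of them.

\begin{thm}\label{thm:bsk}
Let $J_{11}$ be strictly sub-Gaussian with variance $1$, and let
\[
\overline Z=\E_{\U,\V}\exp\Big(\beta\sqrt M\,\frac{\U^TJ\V}{\|\U\|\|\V\|}\Big),\qquad \lambda=\beta^2 .
\]
If $\lambda<\lambda_c(u,v)$, then $\log\overline Z-M\beta^2/2\implies\mathcal N(m_F,V_F)$. If $\lambda>\lambda_c(u,v)$, this difference tends to $-\infty$ in probability.
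\end{thm}

\begin{thm}\label{thm:lr}
Let $p$ be a positive $C^2$ density with $G_p=\int (p'')^2/p<\infty$. Then $F_p=\int(p')^2/p$ is finite. Let the $X_{a\alpha}$ be i.i.d.\ with density $p$, and for $w>0$ put
\[
\mathcal L=\E_{\U,\V}\prod_{a,\alpha}\frac{p(X_{a\alpha}-\sqrt{w/M}\,u_av_\alpha)}{p(X_{a\alpha})},
\]
where either or both of $\U,\V$ may be replaced by $\sqrt M\U/\|\U\|$, $\sqrt N\V/\|\V\|$. If $wF_p/d_0<\lambda_c(u,v)$, then
\[
\log\mathcal L\implies\mathcal N(-\rho_L,2\rho_L),\qquad
\rho_L=-\frac14\log\Big(1-\frac{w^2F_p^2}{d_0}\Big)+\frac{w^2}{8d_0}(G_p-2F_p^2).
\]
If $wF_p/d_0>\lambda_c(u,v)$, then $\mathcal L\to0$ in probability, so the spike can be detected with vanishing error.
\end{thm}

We do not treat the point $\beta=\beta_c$. We also do not find the transition when both (A) and (B) fail. Remark \ref{rem:retrieval} shows that it is then not always at $\beta_c$.

\subsection{Related works}

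High temperature fluctuations of the classical Hopfield model were obtained in \cite{ST,CKT}, and those of its spherical version in \cite{BL}. The closest work is \cite{CL}, which builds on the multigraph expansion of \cite{CHL}. The formulas \eqref{eq:mV}, the formula for $\rho_L$, and the quadratic tilt of the hidden spin are from \cite{CL}. The paper \cite{DGHL} treats Gaussian patterns, Ising or spherical visible spins, and general even activations. It assumes that the second moment rate is uniquely maximized at zero overlap, and it also covers a critical boundary of that regime. The limiting free energy of the Hopfield model at lower temperatures is studied in \cite{CCM,ABCHIM}.

For the spiked Wigner model with Gaussian noise, asymptotic normality up to the sharp threshold is due to El Alaoui, Krzakala and Jordan \cite{EKJ}. In the rectangular model, smaller regions were covered in \cite{EJ,BM,CL}. For sparse planted factor models, Mossel, Sly and Sohn \cite{MSS} relate detection, weak recovery and mutual information, and determine the power of the likelihood ratio test.

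We use several known devices. Truncating a second moment on a joint event for the signal and the noise is the noise conditioning of \cite{PWB}. The final step is small subgraph conditioning \cite{Jan}, in the signed cycle form of \cite{BM}. The replacement argument in Lemma \ref{lem:gauss} follows the channel universality method of \cite{KXZ}.

\subsection{Organization of the paper}

Section \ref{sec:general} describes the threshold and states a universal result, Proposition \ref{prop:general}. Section \ref{sec:main} derives the main theorems from it. Section \ref{sec:gauss} bounds the weight of large overlaps, and Section \ref{sec:prop} proves Proposition \ref{prop:general}. The remaining proofs are in Section \ref{sec:tech}.

\section{General results}\label{sec:general}

We abbreviate $e=(a,\alpha)$. For matrices, $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ are the Frobenius inner product and norm. The letters $C,c$ denote positive constants independent of $N$. ``With high probability'' means with probability tending to one.

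\subsection{The threshold}

Since $D_u$ is nondecreasing, $\cF(\sqrt\lambda u,v)$ is nondecreasing in $\lambda$. It is zero for $\lambda<\lambda_c$ and positive for $\lambda>\lambda_c$. Its meaning is given by the following result.

\begin{thm}[{Miolane \cite[Theorem 1]{Mio}; see also \cite{BMM}}]\label{thm:mio}
Let $u,v$ be centered with variance $1$, and let $W$ be an $M\times N$ standard Gaussian matrix independent of $\U,\V$. Let $Q_\lambda$ be the law of $\sqrt{\lambda/N}\,\U\V^T+W$. Then $N^{-1}\KL(Q_\lambda\|Q_0)\to\cF(\sqrt\lambda u,v)$.
\end{thm}

The next proposition is proved in Section \ref{sec:tech}.

\begin{prop}\label{prop:thr}
Let $u,v$ be centered with variance $1$ and finite fourth moments $m_4,n_4$.
\begin{enumerate}
\item[(a)] $\frac18(d_0m_4n_4)^{-1/2}\le\lambda_c(u,v)\le d_0^{-1/2}$.
\item[(b)] If $u$ and $v$ are strictly sub-Gaussian, then $D_u(r),D_v(r)\le r^2/4$ and $\lambda_c(u,v)=d_0^{-1/2}$.
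\item[(c)] If $u,v$ are discrete, then $\lambda_c(u,v)\le2\Ent(u)+2\Ent(v)/d_0$, where $\Ent$ is the Shannon entropy.
\item[(d)] Under Assumption \ref{as:main}, let $u_\beta$ be $\sigma^{[\beta^2/2]}$ rescaled to variance $1$. Then $\beta_c>0$. Moreover, $\lambda(\beta)<\lambda_c(u_\beta,\tau)$ for $\beta<\beta_c$, and $\lambda(\beta)>\lambda_c(u_\beta,\tau)$ for $\beta_c<\beta<\beta_*$.
\end{enumerate}
\end{prop}

\begin{rmk}[Comparison with earlier ranges]
Let $v=\tau$ be Rademacher. Let $u$ equal $\pm\varepsilon^{-1/2}$ with probability $\varepsilon/2$ each, and $0$ otherwise, with $\varepsilon$ small. Each pair $(u,\lambda)$ is of the form $(u_\beta,\lambda(\beta))$: take $\beta\sigma=(\sqrt\lambda u)^{[-1/2]}$.

First take $d_0=1/\varepsilon$. By (c), $\lambda_c=O(\varepsilon\log(1/\varepsilon))$, which is much smaller than $d_0^{-1/2}$. So the criterion $d_0\lambda^2<1$ is false for general hidden spins.

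Next take $d_0=1$. The assumption of \cite{DGHL} at overlap $1$ implies $\E e^{\lambda uu'}<2$, where $u'$ is an independent copy of $u$. It thus requires $\lambda<\varepsilon\log(4/\varepsilon^2)$, while $\lambda_c\ge\sqrt\varepsilon/8$ by (a).

Finally take $d_0\ge\varepsilon^{-2}$. The second moment condition of \cite[Theorem 2.9]{CL} forces $d_0\lambda^2\le2\Ent(u)$, as one sees from the terms with $\U=\U'$. In contrast, $d_0\lambda_c^2\ge1/4$. Indeed, let $d_0\lambda^2=1/4$ and choose $r=\min\{2,q/(4\lambda^2)\}$ in the formula for $\cF(\sqrt\lambda u,v)$. The expression is then nonpositive, because $D_v(s)\le\min\{s/2,s^2/4\}$ and $D_u(s)\le\log\E e^{suu'}\le s^2$ for $s\le\varepsilon$.
\end{rmk}

\begin{rmk}[Four moments of the patterns are not enough for all spins]\label{rem:retrieval}
Let $\sigma$ be Gaussian, and let $\tau$ equal $0,\sqrt3,-\sqrt3$ with probabilities $\frac23,\frac16,\frac16$. Then $\tau$ is strictly sub-Gaussian, since $\E\tau^{2k}=3^{k-1}\le(2k-1)!!$. These spins satisfy the hypotheses of \cite[Theorem 1.3]{CL}. Take $d_0=0.01$ and $\beta^2=0.9$, so that $d_0\lambda(\beta)^2=0.81$ and $\beta<\beta_c$.

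Let $J_{11}$ equal $\pm10$ with probability $1/200$ each, and $0$ otherwise. In \eqref{eq:Z}, keep only the configuration $\bt$ that is a positive multiple of the first pattern. This gives, with high probability,
\[
\frac1N\log\hat Z_{M,N}\ge\frac{\beta^2}{2}-\log\frac32-\frac{\log4}{100}-o(1)>0.03,
\]
whereas $d_0\Lambda(\beta^2/2)=0.005\log10<0.012$. So even the leading order is wrong for these bounded symmetric patterns, because a single pattern is retrieved. Conditions (A) and (B) are there to exclude such states.
\end{rmk}

\subsection{Universal result}

\begin{defn}[Prior]\label{def:prior}
Fix $\lambda>0$ and centered variables $u,v$ with variance $1$ and finite fourth moments $m_4,n_4$. A \emph{prior} $\pi$ is a law of $x=(\U,\V,\theta)$ under which $\U$ and $\V$ are independent vectors of i.i.d.\ copies of $u$ and $v$, and the real variable $\theta$ tends to $\sqrt\lambda$ in probability. The variable $\theta$ may depend on $\U,\V$. We write
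\[
t=t(x)=\theta N^{-1/2}\U\V^T,\qquad t'=t(x').
\]
\end{defn}

\begin{defn}[Regular channel]
Let $X$ be a random variable. A \emph{regular channel} is a family $(f_s)_{s\in\mathbb R}$ of probability densities with respect to the law of $X$ such that, as $s\to0$,
\begin{equation}\label{eq:dqm}
\sqrt{f_s}=1+\frac s2A+s^2\Big(\frac B2-\frac{A^2}{8}\Big)+o(s^2)\quad\text{in }L^2,
\end{equation}
where $A\in L^4$, $B\in L^2$ and $\E A^2=1$. We put $\kappa=\E B^2$.
\end{defn}

Squaring \eqref{eq:dqm} and taking expectations gives $\E A=\E B=0$.

\begin{prop}\label{prop:general}
Let $\pi$ be a prior and $(f_s)$ a regular channel. Let the $X_e$ be i.i.d.\ copies of $X$, and let $L=\int\prod_ef_{t_e}(X_e)\,d\pi$.
\begin{enumerate}
\item[(i)] If $\lambda<\lambda_c(u,v)$, then $\log L\implies\mathcal N(-\rho,2\rho)$, where
\[
\rho=-\frac14\log(1-d_0\lambda^2)+\frac{d_0\lambda^2}{4}(2\kappa-1).
\]
\item[(ii)] If $\lambda>\lambda_c(u,v)$, then $L\to0$ in probability.
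\end{enumerate}
\end{prop}

We will work on a set of typical configurations. Let $\widehat\U,\widehat\V$ be the empirical laws of the coordinates, and let $W_k$ be the Wasserstein distance of order $k$. Choose $\delta_N\to0$ so slowly that
\[
\cG=\Big\{x:\ W_4(\widehat\U,u)+W_4(\widehat\V,v)+|\theta-\sqrt\lambda|+\frac1N\Big|\sum_et_e\Big|\le\delta_N\Big\}
\]
satisfies $\pi(\cG)\to1$. This set is invariant under permutations of the coordinates of $\U$ and of $\V$. Convergence in $W_4$ implies
\begin{equation}\label{eq:ui}
\lim_{K\to\infty}\limsup_{N\to\infty}\sup_{x\in\cG}\frac1N\Big(\sum_au_a^4\one_{|u_a|>K}+\sum_\alpha v_\alpha^4\one_{|v_\alpha|>K}\Big)=0 .
\end{equation}
Hence, uniformly on $\cG$, all $u_a$ and $v_\alpha$ are $o(N^{1/4})$, and
\begin{equation}\label{eq:typ}
\max_e|t_e|\to0,\qquad \frac{\|t\|^2}{N}\to d_0\lambda,\qquad\sum_e|t_e|^3=O(\sqrt N),\qquad\sum_et_e^4\to d_0\lambda^2m_4n_4 .
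\end{equation}

\section{Proof of main results}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:lr}}

We first recall why $G_p<\infty$ gives a fourth moment of the score $y=p'/p$; compare \cite{LV}. Let $0\le\chi\le1$ be smooth with compact support, and let $Q=\int\chi^4y^4p=\int\chi^4y^3p'$. Integrating by parts and using $y'=p''/p-y^2$ gives
\[
2Q=3\int\chi^4y^2p''+4\int\chi^3\chi'y^3p\le3\sqrt{G_pQ}+4\|\chi'\|_\infty Q^{3/4}.
\]
Letting $\chi\uparrow1$ with $\|\chi'\|_\infty\to0$, we obtain $\int y^4p\le9G_p/4$. In particular $F_p<\infty$.

It follows that $\sqrt p$ and its first two derivatives lie in $L^2(\mathbb R)$. By Taylor's formula in $L^2$, the family $f_s(z)=p(z-s/\sqrt{F_p})/p(z)$ is a regular channel with
\[
A=-\frac{p'}{\sqrt{F_p}\,p},\qquad B=\frac{p''}{2F_p\,p},\qquad\kappa=\frac{G_p}{4F_p^2}.
\]
Take $\theta=\sqrt{wF_pN/M}$, multiplied by $\sqrt M/\|\U\|$ or $\sqrt N/\|\V\|$ for each normalized vector. Then $\lambda=wF_p/d_0$, $L=\mathcal L$ and $\rho=\rho_L$. Proposition \ref{prop:general} gives the theorem. \qed

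\subsection{Proof of Theorems \ref{thm:hop} and \ref{thm:bsk}}

For a set $\cS$ of configurations, let
\[
\cZ(\cS)=\int_{\cS}e^{\ip tJ-\|t\|^2/2}\,d\pi ,
\]
and let $\cZ$ be the integral over all configurations. For Theorem \ref{thm:hop} we choose
\[
u=u_\beta,\qquad v=\tau,\qquad\lambda=\lambda(\beta),\qquad\theta=\sqrt{\lambda N}/\|\V\| .
\]
Then $\E u^4$ is the number $m_4$ in the theorem. Writing $\bs=\Lambda'(\beta^2/2)^{1/2}\U$ and $\bt=\V$, we have $\ip tJ=\beta\bs^TJ\bt/\|\bt\|$ and $\|t\|^2=\beta^2\|\bs\|^2$. The factor $e^{-\|t\|^2/2}$ undoes the tilt, so $\cZ=e^{-M\Lambda(\beta^2/2)}\hat Z_{M,N}$. For Theorem \ref{thm:bsk} we choose $\theta=\beta\sqrt{MN}/(\|\U\|\|\V\|)$, and $\cZ=e^{-M\beta^2/2}\overline Z$. Both identities hold up to an exponentially small deterministic error, coming from zero vectors, for which we set $\theta=0$.

Let $x_3=\E J_{11}^3$. Strict sub-Gaussianity forces $x_3=0$. Under (B), the spins are symmetric with all moments finite, so $\sum_et_e^3\to0$ in $\pi$-probability. In either case there is $\cG'\subset\cG$ with $\pi(\cG')\to1$ on which $x_3\sum_et_e^3\to0$ uniformly. Put
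\[
\cZ^\circ=\int_{\cG'}\one\big(\max_e|t_eJ_e|\le1\big)\,e^{\ip tJ-\|t\|^2/2}\,d\pi .
\]

\begin{lem}\label{lem:deloc}
In the setting of Theorem \ref{thm:hop} with $\beta<\beta_*$, or of Theorem \ref{thm:bsk}, the following hold.
\begin{enumerate}
\item[(a)] $\cZ-\cZ^\circ\to0$ in probability.
\item[(b)] If $\pi(\cS)\le e^{-cN}$, then for some $c'>0$ we have $\cZ(\cS)\le e^{-c'N}$ with high probability.
\end{enumerate}
\end{lem}

\begin{proof}[Proof for strictly sub-Gaussian patterns]
We have $\E\cZ(\cS)\le\pi(\cS)$, which gives (b). Also $\E[e^{sJ_{11}};|sJ_{11}|>1]=o(s^4)$. A union bound over $e$ and \eqref{eq:typ} give $\E[\cZ-\cZ^\circ]\le1-\pi(\cG')+o(1)$, which proves (a).
\end{proof}

Case (B) is proved in Section \ref{sec:tech}. For small $s$, let
\[
f_s(z)=\frac{e^{sz}\one(|sz|\le1)}{\zeta(s)},\qquad\zeta(s)=\E[e^{sJ_{11}};|sJ_{11}|\le1],
\]
and let $f_s=1$ for other $s$. Since $x_4<\infty$, dominated convergence gives
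\[
\log\zeta(s)=\frac{s^2}2+\frac{x_3s^3}6+\frac{(x_4-3)s^4}{24}+o(s^4).
\]
It also gives \eqref{eq:dqm} with $A(z)=z$ and $B(z)=(z^2-1)/2$, so that $\kappa=(x_4-1)/4$. By \eqref{eq:typ},
\[
\cZ^\circ=e^{\Delta+o(1)}\int_{\cG'}\prod_ef_{t_e}(J_e)\,d\pi,\qquad\Delta=\frac{d_0\lambda^2}{24}(x_4-3)m_4n_4 .
\]
The last integral differs from $L$ by a nonnegative variable of mean $1-\pi(\cG')\to0$. Hence $\cZ=e^{\Delta+o(1)}L+o(1)$ in probability.

Now $\Delta-\rho=m_F$ and $2\rho=V_F$. Propositions \ref{prop:general} and \ref{prop:thr}(a),(d) give both theorems, except for the bound $-cN$ in Theorem \ref{thm:hop}(ii). That bound is proved in Section \ref{subsec:gap}. \qed

\section{Comparison with the Gaussian model}\label{sec:gauss}

In this section and the next we are in the setting of Proposition \ref{prop:general}.

\subsection{A bounded channel}

Let $k_s=sA\one_{|sA|\le1/8}+s^2B\one_{|s^2B|\le1/8}$, and put
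\[
h_s=k_s-\E k_s,\qquad g_s=1+h_s,\qquad\Gamma=1+|A|+|B|^{1/2}\in L^4 .
\]
Then $g_s$ is a probability density, and $|h_s|\le\min\{1/2,C|s|\Gamma\}$ for $|s|\le1$.

\begin{lem}\label{lem:channel}
Let $\gamma=\E[AB]$. As $s,s'\to0$, we have $h_s=sA+s^2B+o(s^2)$ and $\sqrt{g_s}=\sqrt{f_s}+o(s^2)$ in $L^2$, and
\begin{equation}\label{eq:gg}
\log\E[g_sg_{s'}]=ss'+\gamma(s^2s'+ss'^2)+(\kappa-\tfrac12)s^2s'^2+o(s^4+s'^4).
\end{equation}
\end{lem}

\begin{proof}
Write $h_s=sA+s^2B-(r_s-\E r_s)$, where $r_s=sA\one_{|sA|>1/8}+s^2B\one_{|s^2B|>1/8}$. The variables $A^4$, $B^2$ and $|A||B|^{3/2}$ are integrable. Therefore $\|r_s\|_{L^2}=o(s^2)$ and $\E|Ar_s|=o(|s|^3)$. This gives the first claim, and also
\[
\E[h_sh_{s'}]=ss'+\gamma(s^2s'+ss'^2)+\kappa s^2s'^2+o(s^4+s'^4),
\]
from which \eqref{eq:gg} follows. Finally, $\sqrt{g_s}=1+h_s/2-h_s^2/8+O(|h_s|^3)$. By dominated convergence, $h_s^2/s^2\to A^2$ and $h_s^3/s^2\to0$ in $L^2$. So $\sqrt{g_s}$ has the expansion \eqref{eq:dqm}.
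\end{proof}

For a matrix $t$, let $L_t=\prod_eg_{t_e}(X_e)$. Let $\Pb_t$ be the law with density $L_t$ with respect to the null law $\Pb$, and let $\E_t$ be its expectation. The squared Hellinger distance is subadditive over products. Hence, uniformly on $\cG$,
\[
\E\Big|\prod_ef_{t_e}(X_e)-L_t\Big|\le2\Big(\sum_e\big\|\sqrt{f_{t_e}}-\sqrt{g_{t_e}}\big\|_{L^2}^2\Big)^{1/2}\to0 .
\]
It therefore suffices to prove Proposition \ref{prop:general} for $L^*=\int_\cG L_t\,d\pi$.

\subsection{Rewarding the overlap}

Fix $K>0$ and $\eta\in[0,1]$. A bar denotes the truncation $\bar z=z\one_{|z|\le K}$, applied coordinatewise. For a configuration $x'$, let $s'=\sqrt{\lambda/N}\,\bar\U'(\bar\V')^T$. For $x\in\cG$ define
\[
T_\eta=\log\int L_{s'}\,e^{\eta\ip t{s'}}\,\pi(dx').
\]
Note that $T_0$ does not depend on $x$, and that $\E e^{T_0}=1$.

\begin{lem}\label{lem:gauss}
The following hold uniformly in $x\in\cG$.
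\begin{enumerate}
\item[(a)] $\E_tT_\eta\le N\cF((1+\eta)\sqrt\lambda\,u,v)+o(N)$.
\item[(b)] $\E_tT_0\ge N\cF(\sqrt\lambda\,u,v)-\frac12\lambda M\,\E(uv-\bar u\bar v)^2-o(N)$.
\item[(c)] For each $\delta>0$ there is $c>0$ such that $\Pb_t(|T_\eta-\E_tT_\eta|>\delta N)\le2e^{-cN}$.
\end{enumerate}
\end{lem}

\begin{proof}
Constants may depend on $K$, so $|s'_e|\le CN^{-1/2}$. Put
\[
\Phi(Y)=\log\int e^{\ip{s'}Y-\|s'\|^2/2}\,\pi(dx'),\qquad\varphi(t)=\E\,\Phi(t+W),
\]
where $W$ is a standard Gaussian matrix. We first claim that
\begin{equation}\label{eq:lind}
\E_tT_\eta=\varphi((1+\eta)t)+O(\sqrt N).
\end{equation}
In $T_\eta$, replace the factors $g_{s'_e}(X_e)$ by $\exp(s'_e(t_e+W_e)-s_e'^2/2)$, one edge at a time. At the edge $e$, condition on the variables at all other edges. We must then compare
\[
\E\big[g_{t_e}\log\langle g_s\rangle_*\big]\qquad\text{and}\qquad\E\,G(t_e+W_e),\quad G(z)=\log\langle e^{sz-s^2/2}\rangle_* ,
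\]
where $\langle\cdot\rangle_*$ averages $s$ over a fixed probability measure on $\{|s|\le CN^{-1/2}\}$.

For the first quantity, let $y=\langle h_s\rangle_*$. Then $\E y=0$ and $|y|\le\min\{1/2,CN^{-1/2}\Gamma\}$. We expand $(1+h_{t_e})\log(1+y)$ and use $\E[h_sh_{s'}]=ss'+O(|s|^3+|s'|^3)$. The result is
\begin{equation}\label{eq:step}
t_e\langle s\rangle_*-\tfrac12\langle s\rangle_*^2+O(|t_e|^3+N^{-3/2}).
\end{equation}
For the second quantity, $G(0)$, $G'(0)$ and $G''(0)$ equal $-\langle s^2\rangle_*/2$, $\langle s\rangle_*$ and $\langle s^2\rangle_*-\langle s\rangle_*^2$, up to $O(N^{-3/2})$. Also $\sup|G'''|=O(N^{-3/2})$. So this quantity equals \eqref{eq:step} as well. Summing the errors with \eqref{eq:typ} proves \eqref{eq:lind}.

The function $\varphi$ is $C\sqrt N$-Lipschitz and invariant under permutations of rows and of columns. Let $t^0=\sqrt{\lambda/N}\,\U^0(\V^0)^T$, with $\U^0,\V^0$ freshly sampled from the prior. Reorder $\U^0,\V^0$ so that their coordinates are ranked like those of $\U,\V$. The empirical laws converge in $W_2$, so after this reordering $\E\|t-t^0\|=o(\sqrt N)$. Thus
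\[
\varphi((1+\eta)t)=\E\,\varphi((1+\eta)t^0)+o(N).
\]

Let $\bar Q$ be the law of $s'+W$, so that $\Phi=\log(d\bar Q/dQ_0)$. With $\lambda'=(1+\eta)^2\lambda$, we have
\[
\E\,\varphi((1+\eta)t^0)=\KL(Q_{\lambda'}\|Q_0)-\KL(Q_{\lambda'}\|\bar Q).
\]
The last relative entropy is nonnegative, so Theorem \ref{thm:mio} gives (a). For $\eta=0$ it is at most $\frac12\lambda M\,\E(uv-\bar u\bar v)^2$ by joint convexity, which gives (b).

Finally, replacing $X_e$ by $X'_e$ changes $T_\eta$ by at most $\min\{\log3,CN^{-1/2}(\Gamma(X_e)+\Gamma(X_e'))\}$. Since $g_{t_e}\le3/2$, the Doob martingale of $T_\eta$ under $\Pb_t$ has bounded increments with conditional variances $O(1/N)$. Its total conditional variance is $O(N)$, and (c) follows from Freedman's inequality \cite{Fre}.
\end{proof}

\subsection{Large overlaps}

\begin{lem}\label{lem:far}
Suppose that $\lambda<\lambda_c$. For $\epsilon>0$ and $x\in\cG$, let
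\[
\Omega_x=\Big\{\int_{\cG}\one\big(\ip t{t'}>\epsilon N\big)\,L_{t'}\,\pi(dx')\le\frac1N\Big\}.
\]
Then $\inf_{x\in\cG}\Pb_t(\Omega_x)\to1$.
\end{lem}

\begin{proof}
Fix $\eta\in(0,1]$ with $(1+\eta)^2\lambda<\lambda_c$. Put $a(x')=L_{t'}e^{\eta\ip t{t'}}$ and $b(x')=L_{s'}e^{\eta\ip t{s'}}$. For $q>1$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\int_\cG a\,d\pi\le e^{(1-1/q)T_\eta}\Big(\int_\cG a^qb^{1-q}\,d\pi\Big)^{1/q}.
\end{equation}
The functions $h_s$ take values in $[-\frac12,\frac12]$, and $\E|h_s|^3\le C|s|^3$. A second-order Taylor expansion therefore gives
\[
\E\big[g_{t_e}\,g_{t'_e}^{\,q}\,g_{s'_e}^{1-q}\big]=1+t_e\big(s'_e+q(t'_e-s'_e)\big)+\frac{q(q-1)}2(t'_e-s'_e)^2+O_q\big(|t_e|^3+|t'_e|^3+|s'_e|^3\big).
\]
Taking the product over $e$, we get for $x,x'\in\cG$
\[
\log\E_t[a^qb^{1-q}]\le(1+\eta)\ip t{s'+q(t'-s')}+\frac{q^2}2\|t'-s'\|^2+O_{q,K}(\sqrt N).
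\]
On $\cG$ we have $\|t\|,\|s'\|\le C_0\sqrt N$, with $C_0$ independent of $K$. Let $C_1=2C_0(C_0+1)+1$. Choose $q>1$ with $(C_1+1)/q\le\eta\epsilon/4$. Then use \eqref{eq:ui} to choose $K$ such that $q\|t'-s'\|\le\sqrt N$ on $\cG$ for large $N$. With these choices $\E_t[a^qb^{1-q}]\le e^{C_1N}$.

By Markov's inequality, the second factor in \eqref{eq:holder} is at most $e^{\eta\epsilon N/4}$ with high $\Pb_t$-probability. The same holds for the first factor, by Lemma \ref{lem:gauss}(a),(c) and the choice of $\eta$. Both statements are uniform in $x$. The integral defining $\Omega_x$ is at most $e^{-\eta\epsilon N}\int_\cG a\,d\pi$, and hence at most $e^{-\eta\epsilon N/2}$ on these events.
\end{proof}

\section{Proof of Proposition \ref{prop:general}}\label{sec:prop}

\subsection{The second moment of small overlaps}

We use Delyon's inequality \cite{Del}
\[
e^{y-y^2/6}\le1+y+y^2/3\qquad(y\in\mathbb R).
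\]
It holds because the logarithm of the ratio of the right side to the left side vanishes at $0$ and has derivative $y^3/(9+9y+3y^2)$.

Let $\xi_i$ be independent and centered, and let $\mathcal B=\{\sum_i(\xi_i^2+2\E\xi_i^2)\le3\varsigma^2\}$. The inequality gives $\E[\one_{\mathcal B}e^{z\sum\xi_i}]\le e^{z^2\varsigma^2/2}$ for all real $z$. Averaging over a Gaussian $z$ yields
\begin{equation}\label{eq:delyon}
\E\Big[\one_{\mathcal B}\exp\Big(\frac{r(\sum_i\xi_i)^2}{2\varsigma^2}\Big)\Big]\le(1-r)^{-1/2},\qquad0\le r<1 .
\end{equation}

\begin{lem}\label{lem:second}
Suppose that $d_0\lambda^2<1$. There is $\epsilon>0$ such that, with $\mathcal O=\{(x,x')\in\cG^2:\ip t{t'}\le\epsilon N\}$,
\[
\int_{\mathcal O}\E[L_tL_{t'}]\,d\pi^{\otimes2}\to e^{2\rho}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:gg} and \eqref{eq:typ}, uniformly on $\cG^2$,
\begin{equation}\label{eq:LL}
\log\E[L_tL_{t'}]=\ip t{t'}+\gamma Y+(\kappa-\tfrac12)\sum_et_e^2t_e'^2+o(1),\qquad Y=\sum_e(t_e^2t'_e+t_et_e'^2).
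\end{equation}
We treat the three terms under $\pi^{\otimes2}$. The sum $\sum_et_e^2t_e'^2$ is bounded on $\cG^2$, and it tends to $d_0\lambda^2$ in probability.

On $\cG^2$, $|Y|$ is at most $CN^{-3/2}$ times the sum of $(\sum_au_a^2u'_a)^2$ and three analogous squares. Moreover, uniformly on $\cG^2$,
\[
\sum_au_a^4(u_a'^2+2)\le\big(\max_au_a'^2+2\big)\sum_au_a^4=o(N^{3/2}).
\]
Apply \eqref{eq:delyon} conditionally on $\U$, with $\xi_a=u_a^2u'_a$ and $\varsigma^2=o(N^{3/2})$, and likewise for the other squares. By H\"older's inequality, $\int_{\cG^2}e^{r|Y|}d\pi^{\otimes2}\to1$ for each fixed $r>0$. In particular $Y\to0$ in probability.

Next, $\ip t{t'}=\theta\theta'\sqrt{M/N}\,UV$, where $U=M^{-1/2}\ip\U{\U'}$ and $V=N^{-1/2}\ip\V{\V'}$. The pair $(U,V)$ converges in law to independent standard Gaussians $(Z_1,Z_2)$. Fix $\delta>0$ with $r:=(1+\delta)^3\lambda\sqrt{d_0}<1$, and let
\[
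\mathcal B_u=\Big\{\sum_au_a^2u_a'^2\le(1+3\delta)M\Big\},\qquad\mathcal B_v=\Big\{\sum_\alpha v_\alpha^2v_\alpha'^2\le(1+3\delta)N\Big\}.
\]
On $\cG^2$ and for large $N$, we have $(1+\delta)\ip t{t'}\le r(U^2+V^2)/(2(1+\delta))$. So \eqref{eq:delyon} and the independence of the two layers give
\[
\int_{\cG^2\cap\mathcal B_u\cap\mathcal B_v}e^{(1+\delta)\ip t{t'}}\,d\pi^{\otimes2}\le(1-r)^{-1}.
\]

By \eqref{eq:ui} and the Cauchy--Schwarz inequality, there is $K$ such that, on $\cG^2$ and for large $N$, the indices with $\max\{|u_a|,|u_a'|\}>K$ contribute at most $\delta M$ to $\sum_au_a^2u_a'^2$. Hoeffding's inequality applies to the remaining terms. The same holds for $\V$. Thus
\[
\pi^{\otimes2}\big(\cG^2\setminus(\mathcal B_u\cap\mathcal B_v)\big)\le2e^{-cN},
\]
with $c$ independent of $\epsilon$. Taking $\epsilon=c/(1+\delta)$, we conclude that $\int_{\mathcal O}e^{(1+\delta)\ip t{t'}}d\pi^{\otimes2}$ is bounded.

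These bounds and H\"older's inequality show that $\one_{\mathcal O}\E[L_tL_{t'}]$ is uniformly integrable. Since $\pi^{\otimes2}(\mathcal O)\to1$, its integral converges by \eqref{eq:LL} to
\[
e^{(\kappa-1/2)d_0\lambda^2}\,\E e^{\lambda\sqrt{d_0}Z_1Z_2}=e^{(\kappa-1/2)d_0\lambda^2}(1-d_0\lambda^2)^{-1/2}=e^{2\rho}.\qedhere
\]
\end{proof}

\subsection{Cycles}

Let $\mathcal C_k$ be the set of simple cycles of length $2k$ in the complete bipartite graph, so that $|\mathcal C_k|\sim(MN)^k/(2k)$. For fixed $n\ge2$, put
\[
S_n=\frac\lambda N\sum_eB(X_e)+\sum_{k=2}^n\Big(\frac\lambda N\Big)^k\sum_{\omega\in\mathcal C_k}\prod_{e\in\omega}A(X_e),\qquad
V_n=\kappa d_0\lambda^2+\sum_{k=2}^n\frac{(d_0\lambda^2)^k}{2k}.
\]
If $d_0\lambda^2<1$, then $V_n\uparrow2\rho$.

\begin{lem}\label{lem:cycles}
Under $\Pb$, $S_n\implies\mathcal N(0,V_n)$. Under $\Pb_t$, along any sequence $x\in\cG$, $S_n\implies\mathcal N(V_n,V_n)$.
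\end{lem}

\begin{proof}
Let $S_n^\circ$ be $S_n$ with each $A(X_e)$ and $B(X_e)$ centered under $\Pb_t$. We show that $S_n^\circ\implies\mathcal N(0,V_n)$. The argument also applies to $t=0$, which gives the first assertion.

Distinct terms of $S_n^\circ$ are orthogonal, and $g_{t_e}\le3/2$. So truncating $A$ and $B$ at a large level before centering changes $S_n^\circ$ by an arbitrarily small amount in $L^2$, uniformly in $N$. We may thus use the method of moments for bounded variables. Their variances converge to the null variances, uniformly in $e$.

Each term is indexed by a connected graph, either an edge or a cycle, and has weight of order $N^{-j/2}$ if this graph has $j$ vertices. A product of terms has mean zero unless each of its edges lies in at least two of the graphs. Then so does each vertex. Products in which some vertex lies in three graphs contribute $O(N^{-1/2})$ in total. In the remaining products, two graphs that meet at a vertex share all their edges at that vertex, so they coincide by connectedness. Only vertex-disjoint pairings remain, and these give the Gaussian moments.

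It remains to show that $S_n-S_n^\circ\to V_n$ in $\Pb_t$-probability. By Lemma \ref{lem:channel},
\[
\E_tB(X_e)=\gamma t_e+(\kappa+o(1))t_e^2,\qquad\mu_e:=\E_tA(X_e)=(1+o(1))t_e,
\]
uniformly in $e$. By the definition of $\cG$ and \eqref{eq:typ}, the mean of the first sum in $S_n$ tends to $\kappa d_0\lambda^2$.

In the sum over $\mathcal C_k$, write $A(X_e)=\mu_e+\xi_e$ and expand. The product of the $t_e$ along a cycle is $(\theta^2/N)^k\prod u_a^2\prod v_\alpha^2\ge0$, with the products over its vertices. So the terms containing only $\mu$'s sum to
\[
(1+o(1))\Big(\frac\lambda N\Big)^{2k}\frac{(\|\U\|\|\V\|)^{2k}}{2k}\to\frac{(d_0\lambda^2)^k}{2k}.
\]
Here repeated indices are negligible because all $u_a^2,v_\alpha^2$ are $o(N)$.

In a mixed term, the $\xi$-edges form a set $E$ consisting of $j\ge1$ disjoint paths with $l$ edges in total. Sum over the other $2k-l-j$ vertices of the cycle, using $\|\U\|^2+\|\V\|^2=O(N)$. The coefficient of $\prod_{e\in E}\xi_e$ is then at most $CN^{-l/2-j}$ times the product of the absolute values of the spins at the $2j$ endpoints. The set $E$ has $l+j$ vertices, so the squares of these coefficients sum to $O(N^{-j})$. By orthogonality, the mixed terms vanish in $L^2$.
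\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{prop:general}]
(i) By Proposition \ref{prop:thr}(a), $d_0\lambda^2<1$. Take $\epsilon$ from Lemma \ref{lem:second} and $\Omega_x$ from Lemma \ref{lem:far}, and let $\tilde L=\int_\cG\one_{\Omega_x}L_t\,d\pi$. Then $\E|L^*-\tilde L|\to0$. Splitting the pairs $(x,x')$ according to whether they lie in $\mathcal O$ gives
\[
\tilde L^2\le\int_{\mathcal O}L_tL_{t'}\,d\pi^{\otimes2}+\frac{\tilde L}N .
\]
Hence $\limsup\E\tilde L^2\le e^{2\rho}$.

Let $\phi(y)=\min\{e^{y-V_n/2},R\}$. We have $\E[\tilde L\phi(S_n)]=\int_\cG\E_t\phi(S_n)\,d\pi+o(1)$. So Lemma \ref{lem:cycles} gives
\[
\limsup_{N\to\infty}\E\big(\tilde L-\phi(S_n)\big)^2\le e^{2\rho}-2\,\E\phi(V_n+\sqrt{V_n}Z)+\E\phi(\sqrt{V_n}Z)^2 .
\]
As $R\to\infty$, the right side tends to $e^{2\rho}-e^{V_n}$, which tends to $0$ as $n\to\infty$. Since $\phi(S_n)\implies\phi(\sqrt{V_n}Z)$, it follows that $\tilde L\implies e^{\sqrt{2\rho}Z-\rho}$. This proves (i).

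(ii) Let $4c_0=\cF(\sqrt\lambda u,v)>0$. Choose $K$ so large that Lemma \ref{lem:gauss}(b) gives $\E_tT_0\ge2c_0N$ on $\cG$ for large $N$. Let $\mathcal A=\{T_0>c_0N\}$. By Markov's inequality and Lemma \ref{lem:gauss}(c),
\begin{equation}\label{eq:test}
\Pb(\mathcal A)\le e^{-c_0N},\qquad\sup_{x\in\cG}\Pb_t(\mathcal A^c)\le2e^{-cN}.
\end{equation}
Thus $\E[L^*\one_{\mathcal A^c}]\to0$, and $L^*\to0$ in probability.
\end{proof}

\section{Technical details}\label{sec:tech}

\subsection{Proof of Proposition \ref{prop:thr}}

For $u$ centered with variance $1$, we have $D_u(r)=r/2-I(r)$, where $I(r)$ is the mutual information between $u$ and $\sqrt ru+Z$. Suppose that $D_u(r)\le c_ur^2/4$ and $D_v(r)\le c_vr^2/4$ for all $r$. Choosing $r=q/(c_u\lambda^2)$ in the formula for $\cF(\sqrt\lambda u,v)$ shows that
\begin{equation}\label{eq:lower}
\lambda_c\ge(d_0c_uc_v)^{-1/2}.
\end{equation}

(a) We claim that $D_u(r)\le2m_4r^2$. If $m_4r\ge1/2$, this follows from $D_u(r)\le r/2$. Otherwise, let $u_1$ be $u$ conditioned on $|u|\le r^{-1/2}$, an event of probability at least $3/4$. Then $|\E u_1|\le\frac43m_4r^{3/2}$ and $\E u_1^2\le1$. Use convexity of relative entropy, the bound $D_{u_1}(r)\le\log\E e^{ru_1u_1'}$ with $u_1'$ an independent copy, and $e^y\le1+y+y^2$ for $|y|\le1$. This gives
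\[
D_u(r)\le\frac r2\E[u^2;|u|>r^{-1/2}]+r(\E u_1)^2+r^2\le\Big(\frac{m_4}2+\frac49+1\Big)r^2\le2m_4r^2 .
\]
The lower bound in (a) now follows from \eqref{eq:lower}.

For the upper bound, $I(r)\le\frac12\log(1+r)$, so $D_u(r)$ and $D_v(r)$ are at least $\frac12(r-\log(1+r))$. Take $q=\lambda z$ with $0<z<1$ and minimize over $r$:
\[
\cF(\sqrt\lambda u,v)\ge\frac{d_0\lambda z-\log(1+d_0\lambda z)}2+\frac{d_0(z+\log(1-z))}2=\frac{d_0}4(d_0\lambda^2-1)z^2+O(z^3).
\]
This is positive for small $z$ if $d_0\lambda^2>1$.

(b) Let $z=\E[u\mid\sqrt ru+Z]$. The I-MMSE identity \cite{GSV} says that $D_u'(r)=\E z^2/2$. Apply the Donsker--Varadhan inequality to the posterior law of $u$, with the test function $u\mapsto zu$. Strict sub-Gaussianity gives $I(r)\ge\E[z^2-z^2/2]=D_u'(r)$. Since $I(r)\le r/2$, we get $D_u(r)\le r^2/4$. The same holds for $v$. Now use \eqref{eq:lower} and (a).

(c) We have $D_u(r)\ge r/2-\Ent(u)$, and likewise for $v$. Taking $q=\lambda$ gives $\cF(\sqrt\lambda u,v)\ge d_0\lambda/2-\Ent(v)-d_0\Ent(u)$.

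(d) Let $T,T'$ be symmetric, with $|T'|$ stochastically larger than $|T|$. The likelihood ratio $l(y)=\E[\cosh(\sqrt rTy)e^{-rT^2/2}]$ is nondecreasing in $|y|$. Also $|\sqrt rT'+Z|$ is stochastically larger than $|\sqrt rT+Z|$. Hence
\[
D_{T'}(r)\ge\E\log l(\sqrt rT'+Z)\ge\E\log l(\sqrt rT+Z)=D_T(r).
\]
Since $|\sigma^{[y]}|$ increases stochastically with $y$, the quantity $\cF(b\,\sigma^{[y]},\tau)$ is nondecreasing in both $b>0$ and $y$.

If $\beta<\beta_c$, this gives $\cF(b\,\sigma^{[\beta^2/2]},\tau)=0$ for $b\in(\beta,\beta_c)$. If $\beta_c<\beta<\beta_*$, it gives $\cF(b\,\sigma^{[\beta^2/2]},\tau)>0$ for $b\in(\beta_c,\beta)$. As $\beta\sigma^{[\beta^2/2]}=\sqrt{\lambda(\beta)}\,u_\beta$, these are the two claimed inequalities. Finally, as $\beta\to0$ we have $\lambda(\beta)\to0$ while $\E u_\beta^4$ stays bounded. So $\beta_c>0$ by (a). \qed

\subsection{Proof of Lemma \ref{lem:deloc} under (B)}

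Let $y_0=\beta^2/2$ and $H=\beta\bs^TJ\bt/\|\bt\|$. Then $\cZ(\cS)=e^{-M\Lambda(y_0)}\E_{\bs,\bt}[\one_\cS e^H]$, where $\bs$ now has the untilted law. We will choose, in this order, a large $R$, a small $\delta$, and a large $K_0$. Put $\ell=(K_0\log N)^{1/2}$.

\medskip\noindent\emph{Step 1: a good event for the patterns.}
Since $x_4<\infty$, there is $\epsilon_N\to0$ such that the following event $\cE$ has high probability. First, $\max_e|J_e|\le\epsilon_N\sqrt N$ and $\|J\|_\op\le C\sqrt N$. Second, for all sets $I$ of rows and $I'$ of columns of size at most $N/\sqrt{\log N}$,
\begin{equation}\label{eq:sub}
\|J_{I,\cdot}\|_\op^2\le(1+\delta)N,\qquad\|J_{\cdot,I'}\|_\op^2\le(1+\delta)M,\qquad\|J_{I,I'}\|_\op\le\delta\sqrt N .
\end{equation}
Indeed, by \cite{YBK}, an $M\times N$ matrix of i.i.d.\ centered entries with variance $\varsigma^2$ and finite fourth moment has norm $(\varsigma(1+\sqrt{d_0})+o(1))\sqrt N$ in probability. Applied to the centered tails of the entries, this reduces \eqref{eq:sub} to bounded centered entries of variance at most $1$. For those, each bound in \eqref{eq:sub} tested on fixed unit vectors fails with probability at most $e^{-cN}$, by Bernstein's inequality. A union bound over nets of sparse unit vectors, of size $e^{o(N)}$, gives \eqref{eq:sub}.

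On $\cE$ we have $2H\le C\sqrt N\|\bs\|\le y_0\|\bs\|^2+C'N$, so $\E_{\bs,\bt}e^{2H}\le e^{C''N}$. The spins are sub-Gaussian and $\Pb(\tau=0)=0$. So by Chernoff's bound, for large $R$ the complement of
\[
\cS_0=\{\|\bs\|^2\le RN,\ N/R\le\|\bt\|^2\le RN\}
\]
has probability at most $e^{-(C''+2)N}$. By the Cauchy--Schwarz inequality, $\cZ(\cS_0^c)\le e^{-N}$ on $\cE$. From now on we work in $\cS_0$.

For a configuration, let $I=\{a:|\sigma_a|>\ell\}$ and $I'=\{\alpha:|\tau_\alpha|>\ell\}$. These sets have size at most $RN/\ell^2$, so \eqref{eq:sub} applies. Let $\bs_b,\bt_b$ be the vectors of the remaining coordinates. We call the block $I^c\times I'^c$ the \emph{bulk}, and we put $Q=\|\bs_I\|^2+\|\bt_{I'}\|^2$.

\medskip\noindent\emph{Step 2: averaging over the bulk.}
The fourth Taylor polynomial of the exponential is positive. Hence, for all real $y$ and $b\ge0$,
\[
e^y\one_{|y|\le b}\le1+y+\frac{y^2}2+\frac{y^3}6+\frac{e^by^4}{24}.
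\]
It follows that
\begin{equation}\label{eq:mgf}
\E\big[e^{sJ_{11}};|J_{11}|\le\epsilon_N\sqrt N\big]\le\exp\Big(\frac{s^2}2+\frac{x_3s^3}6+\frac{x_4s^4}{24}e^{\epsilon_N\sqrt N|s|}\Big).
\end{equation}
Apply this with $s=\beta r\sigma_a\tau_\alpha/\sqrt N$, where $r^2\le R$. The product of the right sides over the bulk is at most
\begin{equation}\label{eq:bulk}
\exp\Big(\frac{y_0r^2}N\|\bs_b\|^2\|\bt_b\|^2+\Xi\Big),\qquad
\Xi=C\sum_{z\in\{\bs_b,\bt_b\}}\Big[\frac{(\sum_iz_i^3)^2}{N^{3/2}}+\frac{(\sum_iz_i^4e^{C\epsilon_Nz_i^2})^2}{N^2}\Big].
\end{equation}
We regard the sums over $i$ as restricted to $|z_i|\le\ell$, so that $\Xi$ is defined for all vectors.

Suppose that the coordinates are independent, symmetric and uniformly sub-Gaussian. The summands in $\Xi$ are then bounded by $N^{o(1)}$, and have means $0$ and $O(1)$ respectively. Hoeffding's and H\"older's inequalities give, for each fixed $q$ and large $N$,
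\begin{equation}\label{eq:Xi}
\E e^{q\Xi}\le C_q .
\end{equation}

\medskip\noindent\emph{Step 3: configurations with $Q=0$.}
Take $r=\sqrt N/\|\bt\|$, so that $s=t_e$ in \eqref{eq:mgf}. By \eqref{eq:bulk} and \eqref{eq:Xi}, the part of $\E[\one_\cE\cZ]$ with $Q=0$ and $x\notin\cG'$ is at most $\int_{(\cG')^c}e^\Xi d\pi\to0$. For $x\in\cG'$, we have $\max_e|t_e|\to0$, and hence
\[
\sum_e\E\big[e^{t_eJ_e};|t_eJ_e|>1,\,|J_e|\le\epsilon_N\sqrt N\big]\le\sum_et_e^4e^{\epsilon_N\sqrt N|t_e|}\,\E\big[J_e^4;|t_eJ_e|>1\big]\le o(1)\,\Xi .
\]
The right side of \eqref{eq:mgf} is at least $1$ for small $s$. So a union bound over $e$ shows that these configurations contribute at most $o(1)\int\Xi e^\Xi d\pi\to0$ to $\E[\one_\cE(\cZ-\cZ^\circ)]$.

\medskip\noindent\emph{Step 4: configurations with $Q>0$.}
Fix $I,I',\bs_I,\bt_{I'}$ and an integer $0\le n\le RN$, and restrict to $n\le\|\bt_b\|^2<n+1$. We only consider values that occur in $\cS_0$. Put
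\[
r^2=\frac N{n+1+\|\bt_{I'}\|^2}\le R,\qquad y=\frac{y_0r^2(n+1)}N\in[0,y_0].
\]
Then $(y_0-y)N=y_0r^2\|\bt_{I'}\|^2$. On $\cE$ we have $|H|\le CN$, so replacing $\sqrt N/\|\bt\|$ by $r$ changes $H$ by $O(1)$. By \eqref{eq:sub},
\[
H\le C+\frac{\beta r}{\sqrt N}\bs_b^TJ_{I^c,I'^c}\bt_b+\ip{\boldsymbol g}{\bs_b}+\ip{\boldsymbol h}{\bt_b}+C\delta Q .
\]
The vectors $\boldsymbol g=\beta rN^{-1/2}J_{I^c,I'}\bt_{I'}$ and $\boldsymbol h=\beta rN^{-1/2}J_{I,I'^c}^T\bs_I$ do not involve the bulk of $J$, and they satisfy
\[
\|\boldsymbol g\|^2\le2(1+\delta)(y_0-y)M,\qquad\|\boldsymbol h\|^2\le2(1+\delta)y_0r^2\|\bs_I\|^2 .
\]
By \eqref{eq:bulk}, averaging over the bulk of $J$ replaces the bilinear term by at most $y\|\bs_b\|^2+\Xi$.

We next integrate over $\bs_b,\bt_b$, dropping the constraint that their coordinates are at most $\ell$. The factor $e^{y\|\bs_b\|^2}$ changes the law of $\bs_b$ to that of i.i.d.\ copies of $\sigma^{[y]}$, at a cost of at most $e^{M\Lambda(y)}$.

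For $\bt_b$, let $N_b=N-|I'|$. If $\sigma$ is light-tailed or $n+1\ge N_b$, we set $y'=0$ and drop the constraint on $\|\bt_b\|$. Otherwise we choose $y'<0$ such that $\tau^{[y']}$ has variance $(n+1)/N_b$. Such a $y'$ exists unless the event $\|\bt_b\|^2<n+1$ is null. We bound the indicator of this event by $e^{y'(\|\bt_b\|^2-n-1)}$. This changes the law of $\bt_b$ to that of i.i.d.\ copies of $\tau^{[y']}$. The cost is $(\E e^{y'\tau^2})^{N_b}e^{-y'(n+1)}$, which is at most $1$ by convexity of $y'\mapsto\log\E e^{y'\tau^2}$.

The variables $\sigma^{[y]}$ and $\tau^{[y']}$ are symmetric and uniformly sub-Gaussian. Let $s_1,s_2\le C$ be their optimal variance proxies. Use H\"older's inequality with exponent $1+\delta$ for the linear terms, and \eqref{eq:Xi} for $\Xi$. The resulting contribution to $\E[\one_\cE\cZ]$ is at most $C_\delta$ times the exponential of
\begin{equation}\label{eq:exponent}
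M\big[\Lambda(y)-\Lambda(y_0)+(1+\delta)^2(y_0-y)s_1\big]+(1+\delta)^2y_0r^2s_2\|\bs_I\|^2+C\delta Q ,
\end{equation}
where $C$ does not depend on $\delta$.

The first term of \eqref{eq:exponent} is always at most $C\|\bt_{I'}\|^2$. If $\tau$ is not light-tailed, then (B2) gives $s_1=\Lambda'(y)$. Convexity of $\Lambda$ then bounds this term by $C\delta\|\bt_{I'}\|^2$. The second term is always at most $C\|\bs_I\|^2$. If $\sigma$ is not light-tailed, then (B1) gives $s_2\le(n+1)/N_b$. Hence $r^2s_2\le N/N_b\le1+\delta$, and this term is at most $(1+\delta)^3y_0\|\bs_I\|^2$.

Recall that $\Lambda$ is finite at some point beyond $y_0$ and that $\tau$ is sub-Gaussian. So in every case, for small $\delta$, the exponent \eqref{eq:exponent} is at most $c_1\|\bs_I\|^2+c_2\|\bt_{I'}\|^2$, where
\[
\E e^{(c_1+2c)\sigma^2}+\E e^{(c_2+2c)\tau^2}<\infty\qquad\text{for some }c>0 .
\]
Now sum over $n,I,I'$ and integrate over $\bs_I,\bt_{I'}$, whose coordinates exceed $\ell$ in absolute value. For $K_0>2/c$ we obtain
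\begin{equation}\label{eq:loc}
\E\Big[\one_\cE\int_{\cS_0\cap\{Q>0\}}e^{cQ}\,e^{\ip tJ-\|t\|^2/2}\,d\pi\Big]\le CN\big[(1+Ce^{-c\ell^2})^{M+N}-1\big]\to0 .
\end{equation}
Together with Steps 1 and 3, this proves (a).

\medskip\noindent\emph{Step 5: proof of (b).}
Let $\delta'>0$. By \eqref{eq:loc}, configurations with $Q>\delta'N$ contribute an exponentially small amount with high probability. If $Q\le\delta'N$, then on $\cE$ the Hamiltonian $H$ differs from its bulk part by at most $C\sqrt{\delta'}N$. By \eqref{eq:bulk} and \eqref{eq:Xi}, such configurations contribute at most
\[
e^{C\sqrt{\delta'}N}\int_\cS e^\Xi\,d\pi\le Ce^{C\sqrt{\delta'}N}\pi(\cS)^{1/2}
\]
to $\E[\one_\cE\cZ(\cS)]$. For small $\delta'$ this is exponentially small. \qed

\subsection{The free energy gap in Theorem \ref{thm:hop}(ii)}\label{subsec:gap}

Now $u$ and $v$ are sub-Gaussian and $\lambda>\lambda_c(u,v)$. For $\delta>0$, let
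\[
\mathcal T=\{W_2(\widehat\U,u)+W_2(\widehat\V,v)\le\delta\}.
\]
Convergence in $W_2$ is equivalent to weak convergence together with convergence of second moments. So Hoeffding's inequality and Cram\'er's bound show that $\pi(\mathcal T^c)$ is exponentially small. By Lemma \ref{lem:deloc}(b), it remains to bound $\cZ(\mathcal T)$.

Fix $x^0\in\cG$ whose coordinates are all at most $\log N$ in absolute value. It exists because such configurations have probability tending to one. For $x\in\mathcal T$, reorder $x^0$ so that its coordinates are ranked like those of $x$, and call the result $x^*\in\cG$. Then $t-t(x^*)$ has rank at most $2$ and norm at most $C\delta\sqrt N$.

For the channel with $A(z)=z$ and $B(z)=(z^2-1)/2$, and for small $s$,
\[
\big|\log g_s(z)-sz+s^2/2\big|\le C|s|^3(1+|z|)^3 .
\]
This follows by Taylor expansion when $|sz|\le1/8$, and from $|\log g_s|\le\log2$ otherwise. The event
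\[
\cE'=\Big\{\|J\|_\op\le C\sqrt N,\ \sum_e(1+|J_e|)^3\le CN^2\Big\}
\]
has high probability. On it, for large $N$ and all $x\in\mathcal T$,
\[
e^{\ip tJ-\|t\|^2/2}\le e^{C\delta N}L_{t(x^*)} .
\]
With $\mathcal A$ as in \eqref{eq:test}, we get $\E[\one_{\cE'\setminus\mathcal A}\cZ(\mathcal T)]\le2e^{(C\delta-c)N}$, where $c$ and $C$ do not depend on $\delta$. Take $\delta$ small and apply Markov's inequality. Since $\Pb(\mathcal A)\to0$, this completes the proof of Theorem \ref{thm:hop}. \qed

\begin{thebibliography}{99}\small

\bibitem{ALR} M. Aizenman, J. L. Lebowitz, and D. Ruelle. Some rigorous results on the Sherrington--Kirkpatrick spin glass model. \emph{Comm. Math. Phys.} 112, 1987.

\bibitem{ABCHIM} A. Ali, J. Boursier, H.-B. Chen, F.-H. Ho, V. Issa, and J.-C. Mourrat. Free energy of the Hopfield model. arXiv:2611.03306.

\bibitem{BL} J. Baik and J. O. Lee. Fluctuations of the free energy of the spherical Sherrington--Kirkpatrick model. \emph{J. Stat. Phys.} 165, 2016.

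\bibitem{BM} D. Banerjee and Z. Ma. Asymptotic normality and analysis of variance of log-likelihood ratios in spiked random matrix models. arXiv:1804.00567.

\bibitem{BMM} J. Barbier, N. Macris, and L. Miolane. The layered structure of tensor estimation and its mutual information. \emph{Allerton Conference}, 2017.

\bibitem{BGST} A. Barra, G. Genovese, P. Sollich, and D. Tantari. Phase diagram of restricted Boltzmann machines and generalized Hopfield networks with arbitrary priors. \emph{Phys. Rev. E} 97, 2018.

\bibitem{CCM} F. Camilli, P. Contucci, and E. Mingione. The solution of the Hopfield model with Gaussian patterns. arXiv:2610.32618.

\bibitem{CHL} H. Choo, Y. Han, and J. O. Lee. Universality of the fluctuations of the free energy in generalized Sherrington--Kirkpatrick models and the log likelihood ratio in spiked Wigner models. arXiv:2605.07050.

\bibitem{CL} H. Choo and J. O. Lee. Free energy and fluctuations of generalized bipartite Sherrington--Kirkpatrick models and generalized Hopfield models. arXiv:2610.29055.

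\bibitem{CKT} F. Comets, I. Kurkova, and J. Trashorras. Fluctuations of the free energy in the high temperature Hopfield model. \emph{Stochastic Process. Appl.} 113, 2004.

\bibitem{Del} B. Delyon. Exponential inequalities for sums of weakly dependent variables. \emph{Electron. J. Probab.} 14, 2009.

\bibitem{DGHL} H. Du, S. Gong, B. Huang, and Z. Li. Free energy fluctuations of symmetric perceptron models up to and including criticality. arXiv:2610.31736.

\bibitem{EJ} A. El Alaoui and M. I. Jordan. Detection limits in the high-dimensional spiked rectangular model. \emph{COLT}, PMLR 75:410--438, 2018.

\bibitem{EKJ} A. El Alaoui, F. Krzakala, and M. I. Jordan. Fundamental limits of detection in the spiked Wigner model. \emph{Ann. Statist.} 48:863--885, 2020.

\bibitem{Fre} D. A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.} 3, 1975.

\bibitem{GSV} D. Guo, S. Shamai, and S. Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory} 51, 2005.

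\bibitem{Hop} J. J. Hopfield. Neural networks and physical systems with emergent collective computational abilities. \emph{Proc. Natl. Acad. Sci. USA} 79, 1982.

\bibitem{Jan} S. Janson. Random regular graphs: asymptotic distributions and contiguity. \emph{Combin. Probab. Comput.} 4, 1995.

\bibitem{KXZ} F. Krzakala, J. Xu, and L. Zdeborov\'a. Mutual information in rank-one matrix estimation. \emph{IEEE Information Theory Workshop}, 2016.

\bibitem{LV} P.-L. Lions and C. Villani. R\'egularit\'e optimale de racines carr\'ees. \emph{C. R. Acad. Sci. Paris} 321, 1995.

\bibitem{Mio} L. Miolane. Fundamental limits of low-rank matrix estimation: the non-symmetric case. arXiv:1702.00473.

\bibitem{MSS} E. Mossel, A. Sly, and Y. Sohn. Weak recovery, hypothesis testing, and mutual information in stochastic block models and planted factor graphs. arXiv:2406.15957.

\bibitem{New} C. M. Newman. Inequalities for Ising models and field theories which obey the Lee--Yang theorem. \emph{Comm. Math. Phys.} 41, 1975.

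\bibitem{NW} C. M. Newman and W. Wu. Constants of de Bruijn--Newman type in analytic number theory and statistical physics. \emph{Bull. Amer. Math. Soc.} 57, 2020.

\bibitem{PWB} A. Perry, A. S. Wein, and A. S. Bandeira. Statistical limits of spiked tensor models. arXiv:1612.07728.

\bibitem{ST} E. Scacciatelli and B. Tirozzi. Fluctuation of the free energy in the Hopfield model. \emph{J. Stat. Phys.} 67, 1992.

\bibitem{SG} B. Simon and R. B. Griffiths. The $(\phi^4)_2$ field theory as a classical Ising model. \emph{Comm. Math. Phys.} 33, 1973.

\bibitem{YBK} Y. Q. Yin, Z. D. Bai, and P. R. Krishnaiah. On the limit of the largest eigenvalue of the large dimensional sample covariance matrix. \emph{Probab. Theory Related Fields} 78, 1988.

\end{thebibliography}
\end{document}
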